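# Paley–Wiener theorems at infinity: the size of the support and the spectrum of an ultradistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the support and the spectrum of a nonzero tempered distribution or ultradistribution on $\mathbb R^d$ cannot both be small at infinity. Outside a set of radii $R$ of small logarithmic density, the volumes of their $r$-neighbourhoods inside $[-R,R]^d$ have product at least $c(rR)^d$. No convexity or regularity is assumed, and the order is optimal in both $r$ and $R$. We deduce the optimal growth rate of the support of a Wigner transform. We also determine all pairs of polynomials that can be bounded, respectively, on the support and on the spectrum of a nonzero $L^2$-function.

## 1. Introduction

By the Paley–Wiener theorem, a nonzero distribution with compact support has the whole of $\mathbb R^d$ as its spectrum, that is, as the support of its Fourier transform. The argument sees only the convex hull of the support, and a very thin unbounded set may have $\mathbb R^d$ as its convex hull. Real Paley–Wiener theorems, which go back to Bang [Ba], do not have this limitation. Andersen and de Jeu [AD] recover an arbitrary spectrum from the growth of the iterates $P(D)^nf$. Boiti, Jornet and Oliaro [BJO] develop this theory in Björck's spaces $\mathcal S_\omega$ and connect it with the Wigner transform. These results compute the support and the spectrum of a given function. They leave open which pairs of sets can occur.

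On a finite abelian group, the product of the cardinalities of the support and the spectrum is at least the order of the group, with equality for subgroups [MS, DS]. On $\mathbb R^d$, Benedicks [Be] and Amrein and Berthier [AB] proved that $\{f\ne0\}$ and $\{\hat f\neq0\}$ cannot both have finite measure. Little more can be expected from the measures of these sets: Nazarov and Olevskii [NO] constructed a function on the line for which the first has finite measure and the second has density zero. Other results concern special sets, such as unions of affine subspaces [SZ] and sublevel sets of quadratic forms [SVW, BD, De].

Our aim is to show that the inequality for finite groups has a sharp Euclidean counterpart once the sets are thickened by an arbitrarily small amount. Write $Q_R=[-R,R]^d$. We prove that, for every nonzero $u\in\mathcal S'_\omega(\mathbb R^d)$ and every $r>0$,

$$
\limsup_{R\to+\infty}\frac{|(\operatorname{supp}u+Q_r)\cap Q_R|\;|(\operatorname{supp}\hat u+Q_r)\cap Q_R|}{(rR)^d}\ \ge\ c_d>0. \tag{1.1}
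$$

Lebesgue measures on linear subspaces play the role of subgroups. To our knowledge, (1.1) is new for $d\geq 2$ even for Schwartz functions.

The closest earlier work is the quantitative form of Benedicks' theorem, due to Nazarov [N] on the line and to Jaming [J2] in $\mathbb R^d$. For arbitrary sets $S,\Sigma$ its constant is $e^{C|S||\Sigma|}$. This yields (1.1) for $d=1$, but only the power $R^1$ in higher dimensions. The constant $e^{C(|S||\Sigma|)^{1/d}}$ conjectured in [J2] would yield (1.1) for all large $R$. We do not prove that conjecture. We apply the one-dimensional inequality on lines, moving back and forth among the partial Fourier transforms, and measure the progress by a product of slice measures. If (1.1) failed, this product would decrease faster than the geometry allows.

Section 2 contains the preliminaries. In Section 3 we prove the inequality on slices (Proposition 3.1) and our main result, Theorem 3.2, which gives the lower bound in (1.1) for most $R$. It follows that the dimensions at infinity of the support and the spectrum add up to at least $d$ (Corollary 3.4). The support of a Wigner transform is known to have infinite measure [Ja, J1, W], and Corollary 3.5 gives the optimal growth of its neighbourhoods. In Section 4 we treat supports defined by polynomials. Theorem 4.2 determines when the real Paley–Wiener radii of [AD, BJO] can be finite for both $f$ and $\hat f$, and Corollary 4.3 is its analogue in phase space.

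## 2. Preliminaries

We use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\langle x,\xi\rangle}dx$, and we write $D=-i\partial$ and $\|\cdot\|=\|\cdot\|_{L^2}$. For a closed set $A$ we put
$$A^r=A+Q_r,\qquad \nu_r(A,R)=|A^r\cap Q_R|.$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$.

**Definition 2.1.** A *non-quasianalytic weight* is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(2t)=O(\omega(t))$ and $\log t=O(\omega(t))$ at infinity, $\int_1^\infty\omega(t)t^{-2}dt<\infty$, and $\omega(e^t)$ is convex. The space $\mathcal S_\omega(\mathbb R^d)$ consists of the functions $f$ such that all derivatives of $f$ and $\hat f$ are $O(e^{-\lambda\omega(|\cdot|)})$ for every $\lambda>0$.

We use the following standard facts [Bj, BMT]. The Fourier transform is an automorphism of $\mathcal S_\omega$ and of its dual $\mathcal S'_\omega$. The subspace $\mathcal D_{(\omega)}$ of compactly supported functions is dense and contains partitions of unity. If $u\in\mathcal S'_\omega$ and $\varphi\in\mathcal D_{(\omega)}$, then $u*\varphi$ is continuous and is $O(e^{\lambda\omega(|\cdot|)})$ for some $\lambda$. For $\omega(t)=\log(1+t)$, the space $\mathcal S'_\omega$ is that of tempered distributions.

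**Lemma 2.2.** *Let $0\ne u\in\mathcal S'_\omega$ and $\delta>0$. There is $f\in L^2$ with $\|f\|=1$, $\operatorname{supp}f\subseteq(\operatorname{supp}u)^\delta$ and $\operatorname{supp}\hat f\subseteq(\operatorname{supp}\hat u)^\delta$.*

*Proof.* By a partition of unity, there is $\varphi\in\mathcal D_{(\omega)}$ supported in $Q_\delta$ with $u*\varphi\ne0$. Take $\psi\neq0$ with $\hat\psi\in\mathcal D_{(\omega)}$ supported in $Q_\delta$. Then $\psi\,(u*\varphi)$ belongs to $L^2$, and it is nonzero because $\psi$ is analytic. Its Fourier transform is a multiple of $\hat\psi*(\hat\varphi\hat u)$. It remains to normalize. ∎

**Theorem 2.3** (Nazarov [N]). *There is an absolute constant $C_0\ge1$ such that, for all $A,B\subseteq\mathbb R$ of finite measure and all $h\in L^2(\mathbb R)$,*
$$\|h\|^2\le C_0e^{C_0|A||B|}\Big(\int_{\mathbb R\setminus A}|h|^2+\int_{\mathbb R\setminus B}|\hat h|^2\Big).$$

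For $g\in L^2(\mathbb R^d)$ and $0\le j\le d$, let $g^{[j]}(x_1,\dots,x_j,\xi_{j+1},\dots,\xi_d)$ be the Fourier transform of $g$ in the last $d-j$ variables. Thus $g^{[d]}=g$ and $g^{[0]}=\hat g$. The next lemma localizes all these functions at once, by cut-offs in the manner of Ehrenpreis.

**Lemma 2.4.** *Let $\delta>0$. For $\rho\ge\max\{\delta,8/\delta\}$ there are operators $T_\rho$ on $L^2(\mathbb R^d)$, converging strongly to the identity as $\rho\to\infty$, such that for all $g\in L^2$ and $0\le j\le d$:*

1. *$\operatorname{supp}(T_\rho g)^{[j]}\subseteq(\operatorname{supp}g^{[j]})^\delta$, and $\|(T_\rho g)^{[j]}\|_{L^2(U)}\le\|g^{[j]}\|_{L^2(U^\delta)}$ for every closed set $U$;*
2. *$\|(T_\rho g)^{[j]}\|_{L^2(\mathbb R^d\setminus Q_{4\rho})}\le Ce^{-\delta\rho/4}\|g\|$;*
3. *$\|T_\rho T_{4\rho}-T_\rho\|\le Ce^{-\delta\rho/4}$.*

*Proof.* Let $m=\lfloor\delta\rho/8\rfloor\geq1$. Let $k(x)$ be the probability density on $\mathbb R$ proportional to $(\sin y/y)^{2m}$, where $y=\delta x/(2m)$. Its spectrum lies in $[-\delta,\delta]$. If $|x|\geq\rho$ then $|y|\ge4$, while $\sin y/y\ge4/5$ for $|y|\le1$. Hence
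$$\int_{|x|\geq\rho}k\le4(16/5)^{-2m}\le30e^{-\delta\rho/4}=:\eta .$$
The function $\chi_\rho=\mathbf 1_{[-2\rho,2\rho]}*k$ has values in $[0,1]$ and spectrum in $[-\delta,\delta]$. It satisfies $1-\chi_\rho\le\eta$ for $|x|\le\rho$, and $\chi_\rho\le\eta$ for $|x|\ge3\rho$.

For $d=1$ put $T_\rho=\chi_\rho(x)\chi_\rho(D)$. Both in the variable $x$ and in the variable $\xi$, this is a product of two contractions: a multiplication, and a convolution with a kernel supported in $[-\delta,\delta]$. This gives (1).

Since $\delta\le\rho$, it also shows that $\|\Theta T_\rho\|\le\eta$ and $\|T_\rho\Theta\|\le\eta$, where $\Theta$ is either of the projections $\mathbf 1_{\{|x|>4\rho\}}$ and $\mathbf 1_{\{|D|>4\rho\}}$. The first bound gives (2). The second gives
$$\|T_\rho(1-\chi_{4\rho}(x))\|\le2\eta,\qquad \|T_\rho(1-\chi_{4\rho}(D))\|\le2\eta,$$
and hence (3). Strong convergence holds because $\chi_\rho\to1$ pointwise. For general $d$, take the tensor product of $d$ copies of this operator. ∎

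For $f,g\in L^2(\mathbb R^d)$ and $z=(x,\xi)$, put $\pi(z)g(y)=e^{i\langle y,\xi\rangle}g(y-x)$. The Gabor and Wigner transforms are
$$V_gf(z)=\langle f,\pi(z)g\rangle,\qquad \operatorname{Wig}(f,g)(z)=\int f(x+t/2)\,\overline{g(x-t/2)}\,e^{-i\langle\xi,t\rangle}dt .$$
We refer to [G] for their basic properties. Let $J(x,\xi)=(\xi,-x)$. The following device is due to Janssen [Ja] and Jaming [J1].

**Lemma 2.5.** *Let $f,g\in L^2(\mathbb R^d)\setminus\{0\}$ and $\Omega=\operatorname{supp}\operatorname{Wig}(f,g)$. There are $z_0\in\mathbb R^{2d}$ and $0\ne F\in L^2(\mathbb R^{2d})$ such that $\operatorname{supp}F\subseteq2\Omega+z_0$ and $\hat F\circ J=F$.*

*Proof.* Let $h(x)=g(-x)$. Then $|\operatorname{Wig}(f,g)(z)|=2^d|V_hf(2z)|$. A time-frequency shift of $f$ only translates $\operatorname{supp}V_hf$, so we may assume $\langle f,h\rangle\ne0$. The function $F=V_hf\,\overline{V_fh}$ is continuous, bounded and integrable, and $F(0)\neq0$.

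For $\zeta=(a,b)$ we have
$$V_{\pi(\zeta)f}\,\pi(\zeta)h\,(z)=e^{i(\langle x,b\rangle-\langle a,\xi\rangle)}V_fh(z).$$
By the orthogonality relations, the inner product of $V_hf$ with this function equals $(2\pi)^dF(\zeta)$. This says that $\hat F(b,-a)=F(a,b)$. ∎

## 3. Support and spectrum at infinity for $\omega$-ultradistributions

Let $w,v$ be strictly positive integrable functions on $\mathbb R^d$ which, together with all their marginals, are finite and continuous. Put $\kappa=(\|w\|_{L^1}\|v\|_{L^1})^{1/d}$ and, for $0\le l\le d$,
$$
s_l(x_1,\dots,x_l)=\int w\,dx_{l+1}\cdots dx_d,\qquad
\tau_l(\xi_{l+1},\dots,\xi_d)=\|w\|_{L^1}\kappa^{-l}\int v\,d\xi_1\cdots d\xi_l .
$$
Then
$$
s_d=w,\quad \tau_d=1,\quad \tau_0=s_0v,\quad \int s_j\,dx_j=s_{j-1},\quad \int\tau_{j-1}\,d\xi_j=\kappa\tau_j. \tag{3.1}
$$

For $1\le j\le d$ write $y_j=(x_1,\dots,x_{j-1},\xi_{j+1},\dots,\xi_d)\in\mathbb R^{d-1}$, and define
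$$\Pi_j(y_j)=s_1\cdots s_{j-1}\,\tau_j\cdots\tau_{d-1}.$$
For $d=1$, the space $\mathbb R^0$ is a point and $\Pi_1=1$. Finally, for $g\in L^2(\mathbb R^d)$ and $t>0$, put
$$
M(t)=\sum_{j=1}^d\int_{\{\Pi_j\le t\}}\int_{\mathbb R}|g^{[j]}|^2\,dx_j\,dy_j,\qquad
\mathcal E=\int_{\{w\le1/2\}}|g|^2+\int_{\{v\le1/2\}}|\hat g|^2 .
$$
By Plancherel's theorem, the inner integral in $M(t)$ also equals $\int|g^{[j-1]}|^2d\xi_j$ for almost every $y_j$.

**Proposition 3.1.** *For every $t>0$,*
$$M(t)\le C_0e^{4C_0\kappa}\big(2M(t/2)+\mathcal E\big).$$

*Proof.* Fix $j$ and $y_j$. This fixes the numbers $s_{j-1}$ and $\tau_j$. Define
$$A=\{x_j:\ 2s_j>\tau_j\},\qquad B=\{\xi_j:\ 2\tau_{j-1}>s_{j-1}\}.$$
By (3.1) and Chebyshev's inequality, $|A|\le2s_{j-1}/\tau_j$ and $|B|\le2\kappa\tau_j/s_{j-1}$. Thus $|A||B|\le4\kappa$.

For almost every $y_j$, the Fourier transform of $x_j\mapsto g^{[j]}$ is $\xi_j\mapsto g^{[j-1]}$. Apply Theorem 2.3 to this function and integrate over $\{\Pi_j\le t\}$. We estimate the two resulting integrals.

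Suppose that $x_j\notin A$. If $j<d$, then
$$\Pi_{j+1}=\Pi_j\,s_j/\tau_j\le t/2,$$
so the integral of $|g^{[j]}|^2$ over these points is at most the $(j+1)$-th term of $M(t/2)$. If $j=d$, then $w\le1/2$, and the integral is at most the first term of $\mathcal E$.

Suppose that $\xi_j\notin B$. If $j>1$, then
$$\Pi_{j-1}=\Pi_j\,\tau_{j-1}/s_{j-1}\le t/2,$$
so the integral of $|g^{[j-1]}|^2$ over these points is at most the $(j-1)$-th term of $M(t/2)$. If $j=1$, then $v\le1/2$, and the integral is at most the second term of $\mathcal E$.

Summing over $j$ gives the result. ∎

The *upper logarithmic density* of a measurable set $E\subseteq[1,\infty)$ is
$$\limsup_{R\to\infty}\frac1{\log R}\int_{E\cap[1,R]}\frac{dt}t .$$
We can now prove the main result.

**Theorem 3.2.** *Let $0\neq u\in\mathcal S'_\omega(\mathbb R^d)$ and $r,\varepsilon>0$. The set*
$$E=\big\{R\ge1:\ \nu_r(\operatorname{supp}u,R)\,\nu_r(\operatorname{supp}\hat u,R)<\varepsilon(rR)^d\big\}$$
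*has upper logarithmic density at most $C\varepsilon^{1/(2d)}$, where $C$ depends only on $d$. In particular, (1.1) holds.*

*Proof.* We may assume that $\varepsilon$ is small in terms of $d$. Define $\theta$ by $\log\theta=\varepsilon^{-1/(2d)}$, so that $\theta\ge4^{8d}$.

Put $S=\operatorname{supp}u$, $\Sigma=\operatorname{supp}\hat u$ and $\delta=r/3$, and take $f$ from Lemma 2.2. For a large $\rho_0\ge\max\{1,\delta,8/\delta\}$ and $p=0,1,\dots$, set
$$
\rho_p=4^p\rho_0,\quad e_p=e^{-\delta\rho_p/4},\quad g_p=T_{\rho_p}f,\quad a_p=\nu_r(S,5\rho_p),\quad b_p=\nu_r(\Sigma,5\rho_p).
$$
We take $\rho_0$ so large that $a_0b_0>0$ and $\|g_0\|^2\ge1/2$. The sequences $a_p$ and $b_p$ are nondecreasing and are at most $(10\rho_p)^d$. Below, $O(1)$ may depend on $u,f,r,\varepsilon,\rho_0$, but not on the number of scales considered.

*Step 1: the weights.* Let $\phi(x)=\delta^{-d}\prod_i(1+|x_i|/\delta)^{-2}$, and define
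$$
w_p=2^d\sum_{i\ge0}\theta^{-i}\,\phi*\mathbf 1_{S^r\cap Q_{5\rho_{p+i}}},\qquad
v_p=2^d\sum_{i\ge0}\theta^{-i}\,\phi*\mathbf 1_{\Sigma^r\cap Q_{5\rho_{p+i}}}.
$$
These series and their marginals converge uniformly, so $w_p$ and $v_p$ are admissible in Proposition 3.1. We have
$$
\|w_p\|_{L^1}=4^d\sum_{i\ge0}\theta^{-i}a_{p+i},\qquad w_p\le w_{p+1}\le\theta w_p,\qquad w_p(x+h)\le4^dw_p(x)\quad(h\in Q_\delta). \tag{3.2}
$$
If $x\in S^{2\delta}\cap Q_{4\rho_p}$, then $x+Q_\delta\subseteq S^r\cap Q_{5\rho_p}$. Since $\phi\ge(4\delta)^{-d}$ on $Q_\delta$,
$$w_p\ge1\quad\text{on }S^{2\delta}\cap Q_{4\rho_p}. \tag{3.3}$$
The same statements hold for $v_p$, with $\Sigma$ and $b_p$. We denote by $\kappa_p,\Pi_j^{(p)},M_p,\mathcal E_p$ the quantities associated with $(w_p,v_p,g_p)$.

*Step 2: three estimates.* We claim that there are $C_1=C_1(d)$ and $c_1>0$ independent of $p$ such that
$$\mathcal E_p\le C_1e_p^2, \tag{3.4}$$
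$$M_p(t)\le2M_{p+1}(\theta^{3d}t)+C_1e_p^2\qquad(t>0), \tag{3.5}$$
$$M_p(t)\le C_1e_p^2\qquad(0<t<c_1\rho_p^{-3d^2}). \tag{3.6}$$

By Lemma 2.4(1), $g_p$ is supported in $S^{2\delta}$ and $\hat g_p$ in $\Sigma^{2\delta}$. Thus (3.4) follows from (3.3) and Lemma 2.4(2).

For (3.5), observe that
$$\|w\|_{L^1}\kappa^{-l}=\|w\|_{L^1}^{1-l/d}\,\|v\|_{L^1}^{-l/d}.$$
By (3.2), passing from $p$ to $p+1$ multiplies each factor of $\Pi_j$ by at most $\theta^2$. A translation by an element of $Q_\delta$ multiplies each factor by at most $4^d\le\theta$. Hence
$$\{\Pi_j^{(p)}\le t\}^\delta\subseteq\{\Pi_j^{(p+1)}\le\theta^{3d}t\}.$$
Lemma 2.4(3) gives $\|g_p-T_{\rho_p}g_{p+1}\|\le Ce_p$. Now apply Lemma 2.4(1), with $U$ the cylinder over $\{\Pi_j^{(p)}\le t\}$, and sum over $j$.

For (3.6), the constants $c'$ may depend on everything except $p$. We have $w_p\ge w_0\ge c'\phi$ and $v_p\ge c'\phi$, and also $\|v_p\|_{L^1}\le C\rho_p^d$. Therefore $s_l\ge c'\rho_p^{-2d}$ and $\tau_l\ge c'\rho_p^{-3d}$ whenever all coordinates are at most $4\rho_p$ in absolute value. It follows that $\Pi_j^{(p)}\ge c_1\rho_p^{-3d^2}$ on $Q_{4\rho_p}$, and Lemma 2.4(2) gives (3.6).

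Since $C_1$ depends only on $d$, we may suppose that $\rho_0$ was chosen with $e_0\le1/4$ and $C_1e_0^{1/2}\le1/2$. Then $C_1e_p^2\le e_p^{3/2}/2$ for every $p$.

*Step 3: iteration through the scales.* Put
$$\Gamma_p=C_0e^{4C_0\kappa_p},\qquad n_p=\Big\lfloor\frac{\delta\rho_p}{8\log(4\Gamma_p)}\Big\rfloor ,$$
so that $(4\Gamma_p)^{-n_p}\ge e_p^{1/2}$. Since $M_0(t)\to d\|g_0\|^2\geq 1/2$ as $t\to\infty$, there is $t_0$ with $M_0(t_0)\ge e_0$. Define
$$t_{p+1}=\theta^{3d}\,2^{-n_p}\,t_p.$$
We show by induction that
$$M_p(t_p)\ge e_p\qquad\text{for all }p. \tag{3.7}$$

Suppose that $M_p(2^{-i}t_p)\ge e_p(4\Gamma_p)^{-i}$ for some $i<n_p$. By (3.4), $\mathcal E_p\le e_p^{3/2}\le e_p(4\Gamma_p)^{-i-1}$. Proposition 3.1 then gives
$$M_p(2^{-i-1}t_p)\ge\frac12\Big(\frac{M_p(2^{-i}t_p)}{\Gamma_p}-\mathcal E_p\Big)\ge e_p(4\Gamma_p)^{-i-1}.$$
Thus (3.7) at the index $p$ implies $M_p(2^{-n_p}t_p)\ge e_p^{3/2}$. By (3.5),
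$$M_{p+1}(t_{p+1})\ge e_p^{3/2}/4\ge e_p^4=e_{p+1},$$
which completes the induction.

Comparing (3.7) with (3.6), we get $t_K\ge c_1\rho_K^{-3d^2}$ for every $K$. Taking logarithms,
$$\sum_{p<K}n_p\le CK\log\theta+O(1). \tag{3.8}$$

*Step 4: counting the scales.* Call $p$ *regular* if $a_{p+i}b_{p+i}\le\theta^{i/2}a_pb_p$ for all $i\ge0$.

We first count the irregular indices $p<K$. Each of them is the left endpoint of an interval $[p,p+i)$ across which the product $ab$ grows by a factor larger than $\theta^{i/2}$. Proceeding from left to right, we cover these indices by disjoint intervals of this kind. Let $L$ be their total length. The last interval ends no later than $K+L$, so monotonicity gives
$$\tfrac L2\log\theta\le\log\frac{a_{K+L}b_{K+L}}{a_0b_0}\le2d(K+L)\log4+O(1).$$
Since $\log\theta\ge8d\log4$, we obtain $L\le CK/\log\theta+O(1)$.

Call $p$ *bad* if $E$ meets $[5\rho_p,5\rho_{p+1})$. In that case $a_pb_p\le\varepsilon(20r\rho_p)^d$. If $p$ is also regular, then $a_{p+i}\le\theta^{i/2}a_p$ and $b_{p+i}\le\theta^{i/2}b_p$. By (3.2),
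$$\kappa_p\le C(a_pb_p)^{1/d}\le C\varepsilon^{1/d}\delta\rho_p .$$
As $\varepsilon$ is small, it follows that $n_p\ge c\,\varepsilon^{-1/d}$ for all sufficiently large bad regular $p$. By (3.8), the number of bad regular indices $p<K$ is at most $C\varepsilon^{1/d}K\log\theta+O(1)$.

Altogether, the number of bad indices $p<K$ is at most
$$CK\Big(\frac1{\log\theta}+\varepsilon^{1/d}\log\theta\Big)+O(1)=2C\varepsilon^{1/(2d)}K+O(1).$$
Each interval $[5\rho_p,5\rho_{p+1})$ has logarithmic measure $\log4$, so this proves the density bound. If $\varepsilon=c_d$ is so small that the bound is less than $1$, then the complement of $E$ is unbounded, and (1.1) follows. ∎

**Example 3.3.** Let $u$ be Lebesgue measure on $\mathbb R^k\times\{0\}$, with $0\le k\le d$. Its spectrum is $\{0\}\times\mathbb R^{d-k}$, and for all $R\ge r$,
$$\nu_r(\operatorname{supp}u,R)\,\nu_r(\operatorname{supp}\hat u,R)=(4rR)^d.$$
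Thus (1.1) is optimal up to the value of $c_d$. The same order is attained in $\mathcal S_\omega$ by $\hat\varphi_1\otimes\varphi_2$, where $\varphi_1\in\mathcal D_{(\omega)}(\mathbb R^k)$ and $\varphi_2\in\mathcal D_{(\omega)}(\mathbb R^{d-k})$ are nonzero and supported in $Q_r$. The example of [NO] shows that the neighbourhoods cannot be replaced by $\{f\ne0\}$ and $\{\hat f\ne0\}$, even for $d=1$.

For a nonempty closed set $A$, let $\underline{\dim}_\infty A$ and $\overline{\dim}_\infty A$ be the lower and upper limits of $\log\nu_1(A,R)/\log R$ as $R\to\infty$.

**Corollary 3.4.** *For every nonzero $u\in\mathcal S'_\omega(\mathbb R^d)$,*
$$\underline{\dim}_\infty\operatorname{supp}u+\overline{\dim}_\infty\operatorname{supp}\hat u\ge d.$$

*Proof.* Fix $0<\eta<1$. Apply Theorem 3.2 with $r=1$ and $C\varepsilon^{1/(2d)}<\eta$. For large $R$, the interval $[R^{1-\eta},R]$ is not contained in $E$. By monotonicity,
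$$\nu_1(\operatorname{supp}u,R)\,\nu_1(\operatorname{supp}\hat u,R)\ge\varepsilon R^{d(1-\eta)}$$
for all large $R$. Take logarithms, let $R\to\infty$, and then let $\eta\to0$. ∎

### 3.1. The support of the Wigner transform

**Corollary 3.5.** *Let $f,g\in L^2(\mathbb R^d)\setminus\{0\}$ and $\Omega=\operatorname{supp}\operatorname{Wig}(f,g)\subseteq\mathbb R^{2d}$. For every $r>0$,*
$$\limsup_{R\to+\infty}\frac{\nu_r(\Omega,R)}{(rR)^d}\ge c>0 .$$

*Proof.* Take $F$ and $z_0$ from Lemma 2.5. Since $J$ preserves cubes and Lebesgue measure,
$$\nu_{2r}(\operatorname{supp}\hat F,R)=\nu_{2r}(\operatorname{supp}F,R)\le4^d\,\nu_r\big(\Omega,(R+|z_0|_\infty)/2\big).$$
Apply (1.1) to $F$ in dimension $2d$, and take square roots. ∎

The order is again optimal, because $\operatorname{supp}\operatorname{Wig}(f,g)\subseteq Q_r\times\mathbb R^d$ when $f$ and $g$ are supported in $Q_r$.

## 4. Supports defined by polynomials

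Following [AD, BJO], for a complex polynomial $P$ we put
$$R(P,h)=\sup_{\operatorname{supp}h}|P|.$$
If $P(D)^nf\in L^2$ for all $n$, then $R(P,\hat f)=\lim_n\|P(D)^nf\|^{1/n}$. A set on which a polynomial is bounded can have dimension $d-1$ at infinity, so Theorem 3.2 does not decide when $R(G,f)$ and $R(P,\hat f)$ can both be finite. We show that in $L^2$ orthogonal subspaces, as in Example 3.3, account for all such pairs $G,P$.

Let
$$\Lambda(G)=\{a\in\mathbb R^d:\ \partial_aG=0\}$$
be the subspace of translations leaving $G$ invariant. The next lemma is classical (see [H, Section 10.2]), and we include a short proof.

**Lemma 4.1.** *If a polynomial $G$ and all its derivatives are bounded on a set $U\subseteq\mathbb R^d$, then $\langle\ell,\cdot\rangle$ is bounded on $U$ for every $\ell\in\Lambda(G)^\perp$.*

*Proof.* Let $Z$ be the common kernel of the real linear forms that are bounded on $U$. Every $Z$-invariant polynomial is a polynomial in these forms, and so is bounded on $U$. We must show that $Z\subseteq\Lambda(G)$.

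If not, choose $q$ of least degree among the derivatives, of order $\geq0$, of $\operatorname{Re}G$ and $\operatorname{Im}G$ that are not $Z$-invariant. Its first derivatives are $Z$-invariant, so $\partial_aq$ is constant for each $a\in Z$. Choose a linear form $\lambda$ with $\lambda(a)=\partial_aq$ on $Z$. Then $q-\lambda$ is $Z$-invariant, hence bounded on $U$. So $\lambda$ is bounded on $U$ and vanishes on $Z$. Thus $q$ is $Z$-invariant, a contradiction. ∎

**Theorem 4.2.** *Let $G,P$ be nonzero complex polynomials on $\mathbb R^d$, and let $\omega$ be a non-quasianalytic weight. The following conditions are equivalent:*

- *(a) $\Lambda(G)^\perp\subseteq\Lambda(P)$. That is, in suitable orthogonal coordinates $x=(x',x'')$, the polynomial $G$ depends only on $x'$ and $P$ only on $\xi''$.*
- *(b) There is $0\ne f\in\mathcal S_\omega$ with $R(G,f)<\infty$ and $R(P,\hat f)<\infty$.*
- *(c) There is $0\ne f\in L^2$ with $R(G,f)<\infty$ and $R(P,\hat f)<\infty$.*
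- *(d) There is $0\ne f\in L^2$ with $R(G,f)<\infty$, with $P(D)^nf\in L^2$ for all $n$, and with*
$$\sum_{n\ge1}\|P(D)^nf\|^{-1/n}=+\infty .$$

*Proof.* For (a)⇒(b), take $f(x)=\varphi_1(x')\hat\varphi_2(x'')$ with nonzero $\varphi_1,\varphi_2\in\mathcal D_{(\omega)}$. The implication (b)⇒(c) is trivial, and (c)⇒(d) follows from $\|P(D)^nf\|\le R(P,\hat f)^n\|f\|$.

Assume (d), with $\|f\|=1$. Let $S=\operatorname{supp}f$, let $q$ be $\operatorname{Re}P$ or $\operatorname{Im}P$, and put $f_t=e^{itq(D)}f$.

We first show that $\operatorname{supp}f_t\subseteq S$ for all real $t$, by the argument for quasi-analytic vectors (compare [Ch]). Let $\varphi\in C_c^\infty(\mathbb R^d\setminus S)$ and $\Phi(t)=\langle f_t,\varphi\rangle$. Since $q(D)$ is local, all derivatives of $\Phi$ vanish at $0$. Moreover,
$$|\Phi^{(n)}(t)|\le\|\varphi\|\,\|P(D)^nf\|.$$
The sequence $\|P(D)^nf\|$ is logarithmically convex, and the series in (d) diverges. By the Denjoy–Carleman theorem [H, Theorem 1.3.8], $\Phi\equiv0$.

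Next fix $\ell\in\Lambda(G)^\perp$ and $\varepsilon>0$. Since $|\hat f_t|=|\hat f|$, there is $\delta>0$ such that $\|f_t(\cdot+h)-f_t\|\le\varepsilon$ for all $h\in Q_\delta$ and all $t$. Let $m=\max\{1,\deg G\}$, and put
$$H=\{0,\delta/m,\dots,\delta\}^d,\qquad U=\bigcap_{h\in H}(S-h).$$
The function $f_t(\cdot+h)$ vanishes outside $S-h$. Therefore
$$\|f_t\|_{L^2(\mathbb R^d\setminus U)}\le(m+1)^d\varepsilon\qquad\text{for all }t.$$
For $x\in U$ and $h\in H$ we have $|G(x+h)|\le R(G,f)$. By Lagrange interpolation, all derivatives of $G$ are bounded on $U$. Lemma 4.1 gives $|\langle\ell,x\rangle|\le C_\varepsilon$ on $U$, with $C_\varepsilon$ independent of $t$. Hence, for $t>0$,
$$\|(e^{i\langle\ell,\cdot\rangle/t}-1)f_t\|\le C_\varepsilon/t+2(m+1)^d\varepsilon .$$
As $\varepsilon$ is arbitrary, the left-hand side tends to $0$ when $t\to+\infty$.

By Plancherel's theorem, the same quantity equals
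$$\big\|e^{it(q(\xi-\ell/t)-q(\xi))}\hat f(\xi-\ell/t)-\hat f(\xi)\big\|,$$
which tends to $\|(e^{-i\partial_\ell q}-1)\hat f\|$. So the polynomial $\partial_\ell q$ takes values in $2\pi\mathbb Z$ on a set of positive measure, and is therefore a constant in $2\pi\mathbb Z$. The same holds for every real multiple of $\ell$, whence $\partial_\ell q=0$. This proves (a). ∎

Fernández and Galbis [FG] proved that a nonzero Gabor transform cannot be supported in a set that is thin at infinity. This covers the case $\Lambda(G)=\{0\}$ of the next corollary, which treats every polynomial on phase space.

**Corollary 4.3.** *Let $G$ be a nonzero polynomial on $\mathbb R^{2d}$. There are $f,g\in L^2(\mathbb R^d)\setminus\{0\}$ with*
$$\lim_{n\to+\infty}\|G^n\operatorname{Wig}(f,g)\|^{1/n}<+\infty$$
*if and only if $G$ is invariant under translations by some Lagrangian subspace.*

*Proof.* The limit equals $R(G,\operatorname{Wig}(f,g))$. Suppose it is finite, and take $F,z_0$ from Lemma 2.5. The polynomial $G_1(z)=G((z-z_0)/2)$ is bounded on $\operatorname{supp}F$, and $G_1\circ J^{-1}$ is bounded on $\operatorname{supp}\hat F$. Theorem 4.2 gives $\Lambda(G)^\perp\subseteq J\Lambda(G)$. Thus $\Lambda(G)$ is coisotropic, and it contains a Lagrangian subspace.

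Conversely, let $\mathcal L\subseteq\Lambda(G)$ be Lagrangian, and choose a symplectic matrix $\mathcal A$ mapping $\{0\}\times\mathbb R^d$ onto $\mathcal L$. Take $0\ne\varphi\in C_c^\infty(\mathbb R^d)$. By symplectic covariance, there is $f\in L^2$ with $\operatorname{Wig}(f,f)=\operatorname{Wig}(\varphi,\varphi)\circ\mathcal A^{-1}$. The support of this function lies within bounded distance of $\mathcal L$, so $G$ is bounded on it. ∎

**Example 4.4.** Unlike Theorem 3.2, Theorem 4.2 does not extend to tempered distributions. On $\mathbb R^4$, the distribution $\operatorname{sgn}(x_0)\,\delta(x_0^2-|x'|^2)$ solves the wave equation. Hence the Lorentz form vanishes on both its support and its spectrum, although (a) fails.

Nor can $L^2$ be replaced, in all dimensions, by any $L^p$ with $p>2$. Let $\sigma$ be surface measure on the unit sphere of $\mathbb R^k$, $k\ge2$, and let $0\neq\varphi\in C_c^\infty(\mathbb R)$. The function $f(x',y)=\hat\sigma(x')\varphi(y)$ belongs to $L^p(\mathbb R^{k+1})$ for $p>2k/(k-1)$. The polynomial $G=y$ is bounded on its support, and $P=(|\xi'|^2-1)\eta$ vanishes on its spectrum, but again (a) fails.
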